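\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Entropy-stability implies F-stability]
{A short proof that entropy-stable Yang-Mills solitons are F-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Zhang, also due to Kelleher
and Streets: an entropy-stable homothetically shrinking Yang-Mills soliton
which does not descend is F-stable. One divergence identity yields a
quadratic gap for the $\cF$-functional in the center and the scale, and one
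uniform estimate then reduces the theorem to Taylor's formula. The second
variation is never computed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between two notions of stability for
homothetically shrinking Yang-Mills solitons. Fix a trivial vector bundle $E$
over $\R^n$ whose structure group is a Lie subgroup of $SO(r)$, with Lie
algebra $\mathfrak g$. A smooth connection $A$ on $E$, with curvature $F$, is
a \emph{homothetically shrinking soliton centered at $(x_0,t_0)$}, $t_0>0$, if
\[
(d^\nabla)^*F+\frac1{2t_0}\,i_{x-x_0}F=0 .
\]
We call it a soliton for short. By a theorem of Weinkove \cite{Weinkove},
solitons arise as blowup limits at Type-I singularities of the Yang-Mills
flow; for examples see \cite{Gastel,Weinkove}.

Throughout the paper we assume that the curvature of a soliton has at most
polynomial growth. This includes the solitons of \cite{ChenZhang}, for which
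$|\nabla^kA|$ is bounded for every $k\ge1$: already the case $k=1$ forces $A$
to grow at most linearly and $F$ at most quadratically. We say that $A$
\emph{does not descend} if $i_VF\not\equiv0$ for every non-zero $V\in\R^n$.

Following the work of Colding and Minicozzi \cite{ColdingMinicozzi} on mean
curvature flow, Chen and Zhang \cite{ChenZhang} and Kelleher and Streets
\cite{KelleherStreets} attached to a connection the $\cF$-functionals and the
entropy
\[
\cF_{y,T}(A)=T^2\int_{\R^n}|F|^2(4\pi T)^{-\frac n2}e^{-\frac{|x-y|^2}{4T}}dx,
\qquad
\lambda(A)=\sup_{y\in\R^n,\,T>0}\cF_{y,T}(A).
\]
Each of these gives a notion of stability.

\begin{definition}
A soliton $A$ is \emph{entropy-stable} if $\lambda(\widetilde A)\ge\lambda(A)$
whenever $\|\widetilde A-A\|_{C^1}$ is small enough.
\end{definition}

\begin{definition}
A soliton $A$ centered at $(x_0,t_0)$ is \emph{F-stable} if every smooth,
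compactly supported $\mathfrak g$-valued $1$-form $\theta$ admits $q\in\R$ and
$V\in\R^n$ with
\[
\cF''_{x_0,t_0}(q,V,\theta):=
\frac{d^2}{ds^2}\Big|_{s=0}\cF_{x_0+sV,\,t_0+sq}(A+s\theta)\ge0 .
\]
\end{definition}

The first variation vanishes at a soliton (see Section \ref{sec:stab}), so
curved deformations with the same initial velocity give the same second
derivative. We prove the following theorem, which is the main result of
\cite{ChenZhang}. It was obtained independently, for polynomial curvature
growth, in \cite[Theorem 1.2]{KelleherStreets}.

\begin{theorem}\label{main}
Let $A$ be a homothetically shrinking soliton which does not descend. If $A$
is entropy-stable, then $A$ is F-stable.
\end{theorem}

Both earlier proofs are modelled on that of
\cite[Theorem 0.15]{ColdingMinicozzi} and pass through the second variation
formula; see \cite{BolingKelleherStreets} for the parallel theory for harmonic
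maps. The argument in \cite{ChenZhang} first derives five weighted integral
identities and uses them to compute the second variation, which shows that the
center is a nondegenerate local maximum of $(y,T)\mapsto\cF_{y,T}(A)$. A
separate computation along paths shows that this maximum is global. Finally,
the perturbed functional is estimated in four regions of the $(y,T)$
half-space.

The present proof makes two changes. First, the formula along paths already
contains the nondegeneracy. We obtain it from the divergence of a single vector
field and deduce a global quadratic gap, Proposition \ref{gap}. This removes
the integral identities and the second variation formula. Second, a compactly
supported perturbation of size $s$ changes $\cF_{y,T}$ by $O(s)$
\emph{uniformly} in $(y,T)$. Thus distant centers, large scales, small scales
and the intermediate region are all handled by the one inequality
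\eqref{uniform}.

Several ingredients are borrowed. The paths, and the monotonicity along them,
originate in \cite[Lemma 7.10]{ColdingMinicozzi}; see also \cite{Zhu} for
moving-center monotonicity formulas. The Yang-Mills version \eqref{path} is in
\cite[Section 6]{ChenZhang}; compare \cite[Section 5]{KelleherStreets}. Our
vector field is a contraction of the stress-energy tensor, the classical source
of monotonicity formulas \cite{Price,Hamilton}. The use of a negative definite
Hessian near the center is also taken from \cite{ColdingMinicozzi,ChenZhang}.
No result of these papers is assumed below.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:gap} contains the
divergence identity and the quadratic gap. Theorem \ref{main} is proved in
Section \ref{sec:stab}.

\section{Preliminaries}\label{sec:prelim}

In this section we normalize the soliton and record the two pointwise facts
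that we need. Repeated indices are summed, and integrals in $x$ are over $\R^n$
unless otherwise indicated. We use the invariant inner product
$\ip BC=\operatorname{tr}(B^{t}C)$ on $\mathfrak g$, and write
\[
F_{ij}=\partial_iA_j-\partial_jA_i+[A_i,A_j],\qquad
|F|^2=\tfrac12\ip{F_{ij}}{F_{ij}},\qquad (i_WF)_j=W^kF_{kj}.
\]
The Bianchi identity $\nabla_kF_{ij}=\nabla_iF_{kj}-\nabla_jF_{ki}$ gives
\begin{equation}\label{bianchi}
\partial_k|F|^2=2\ip{F_{ij}}{\nabla_iF_{kj}} .
\end{equation}

For any connection $A$, the connection
$\widehat A_i(x)=\sqrt{t_0}\,A_i(x_0+\sqrt{t_0}\,x)$ satisfies
$\cF_{y,T}(\widehat A)=\cF_{x_0+\sqrt{t_0}y,\,t_0T}(A)$. This change of
variables preserves the hypotheses and the conclusion of Theorem \ref{main}.
So from now on $A$ is a soliton centered at $(0,1)$, that is,
$\nabla_iF_{ij}=\frac12x^iF_{ij}$.

For $p=(y,a)\in\R^n\times(-1,\infty)$ we put
\[
T=1+a,\qquad W=y+ax,\qquad G_p(x)=(4\pi T)^{-\frac n2}e^{-\frac{|x-y|^2}{4T}},
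\]
\[
f(p)=\cF_{y,T}(A)=T^2\int|F|^2G_p\,dx .
\]
The center of the soliton is now $p=0$. Since $F$ has polynomial growth, $f$ is
smooth and can be differentiated under the integral sign. As
$\frac x2-\frac{x-y}{2T}=\frac W{2T}$, the soliton equation takes the form
\begin{equation}\label{soliton}
\nabla_i(G_pF_{ij})=\frac1{2T}\,G_p\,(i_WF)_j .
\end{equation}

\section{$\cF$-functional and entropy of a soliton}\label{sec:gap}

In this section we show that $f$ falls off quadratically from its value at the
center. Let
\[
D=y^k\frac{\partial}{\partial y^k}+2a\frac{\partial}{\partial a}
\]
be the generator of the parabolic dilations of the parameter $p$.

\begin{lemma}\label{identity}
We have $\displaystyle Df(p)=-\int|i_WF|^2G_p\,dx$.
\end{lemma}

\begin{proof}
Consider the vector field
\[
Z^i=|F|^2G_pW^i-2\ip{G_pF_{ij}}{W^kF_{kj}} .
\]
In $\dv Z$, the terms $G_pW^k\partial_k|F|^2$ and
$-2G_pW^k\ip{F_{ij}}{\nabla_iF_{kj}}$ cancel by \eqref{bianchi}. Using
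$\partial_iW^k=a\delta_{ik}$ and \eqref{soliton} for the remaining terms, we
get
\begin{align*}
\dv Z&=|F|^2\dv(G_pW)-4a|F|^2G_p-\frac1T|i_WF|^2G_p\\
&=\Big[(n-4)a-\frac{\ip{x-y}{W}}{2T}\Big]|F|^2G_p-\frac1T|i_WF|^2G_p .
\end{align*}
The same bracket appears when we differentiate the weight. Indeed, since
$W=Ty+a(x-y)$,
\begin{align*}
D\log(T^2G_p)
&=\frac{\ip{x-y}{y}}{2T}+2a\Big(\frac{4-n}{2T}+\frac{|x-y|^2}{4T^2}\Big)\\
&=-\frac1T\Big[(n-4)a-\frac{\ip{x-y}{W}}{2T}\Big].
\end{align*}
Therefore
\[
|F|^2D(T^2G_p)+|i_WF|^2G_p=-T\dv Z .
\]
Both $Z$ and the left side are bounded by a polynomial times $G_p$. The lemma
follows by integrating over balls whose radii tend to infinity.
\end{proof}

\begin{proposition}\label{gap}
Suppose that $A$ does not descend. Then there is $c>0$ such that
\begin{equation}\label{quadratic}
f(p)\le f(0)-c\min\{|p|^2,1\}\qquad\text{for all }p\in\R^n\times(-1,\infty).
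\end{equation}
In particular $\lambda(A)=f(0)$. Moreover $n>4$.
\end{proposition}

\begin{proof}
Let $p_\sigma=(\sigma y,\sigma^2a)$ for $0\le\sigma\le1$. Then
$\sigma\frac{d}{d\sigma}f(p_\sigma)=(Df)(p_\sigma)$, and the field $W$
belonging to $p_\sigma$ is $\sigma(y+\sigma ax)$. By Lemma \ref{identity},
\begin{equation}\label{path}
\frac{d}{d\sigma}f(p_\sigma)
=-\sigma\int|i_yF+\sigma a\,i_xF|^2G_{p_\sigma}\,dx\le0 .
\end{equation}
Note that $i_xF\not\equiv0$. Otherwise \eqref{path} would give
$f(0,a)=f(0)>0$ for all $a$, whereas
$f(0,a)=T^2\int|F(\sqrt T\,x)|^2G_0\,dx\to0$ as $T\to0$.

If $|p|\le\frac12$, then $|p_\sigma|\le\frac12$, so
$G_{p_\sigma}(x)\ge c_ne^{-|x|^2}$ with $c_n>0$ depending only on $n$.
Integrating \eqref{path} gives
\[
f(0)-f(p)\ge c_n\int_0^1\sigma\int|i_yF+\sigma a\,i_xF|^2e^{-|x|^2}dx\,d\sigma .
\]
The right side is a non-negative quadratic form in $(y,a)$. It vanishes only
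when $i_yF+\sigma a\,i_xF\equiv0$ for all $\sigma\in(0,1]$, that is, when
$i_yF\equiv0$ and $a\,i_xF\equiv0$. This forces $y=0$ and $a=0$. Hence the form
is positive definite, and there is $c>0$ with $f(0)-f(p)\ge4c|p|^2$ for
$|p|\le\frac12$. If $|p|>\frac12$, the path $p_\sigma$ crosses the sphere of
radius $\frac12$, so $f(0)-f(p)\ge c$ by \eqref{path}. This proves
\eqref{quadratic}.

Finally, for $T>1$ we have $G_{(0,a)}\ge T^{-\frac n2}G_0$. Thus
$T^{2-\frac n2}f(0)\le f(0,a)<f(0)$, and so $n>4$.
\end{proof}

\section{Entropy-stability and F-stability}\label{sec:stab}

In this section we show that an F-unstable direction lowers the entropy. Since
$\|s\theta\|_{C^1}\to0$ as $s\to0$, Theorem \ref{main} is an immediate
consequence.

\begin{theorem}\label{lower}
Let $A$ be a soliton centered at $(0,1)$ which does not descend. Let $\theta$
be a smooth, compactly supported $\mathfrak g$-valued $1$-form such that
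$\cF''_{0,1}(q,V,\theta)<0$ for all $q$ and $V$. Then
$\lambda(A+s\theta)<\lambda(A)$ for all sufficiently small $s\ne0$.
\end{theorem}

\begin{proof}
Put $H(p,s)=\cF_{y,T}(A+s\theta)$. The curvature of $A+s\theta$ is
\begin{equation}\label{curvature}
(F_s)_{ij}=F_{ij}+s(\nabla_i\theta_j-\nabla_j\theta_i)+s^2[\theta_i,\theta_j].
\end{equation}
So $|F_s|^2-|F|^2$ is a polynomial in $s$ without constant term, and its
coefficients are smooth functions supported in the compact set
$\Omega=\operatorname{supp}\theta$. Consequently $H$ is smooth, and for
$|s|\le1$ and \emph{all} $p$,
\begin{equation}\label{uniform}
|H(p,s)-f(p)|\le C_1|s|\,T^2\!\int_\Omega G_p\,dx
\le C_1|s|\min\{T^2,|\Omega|\,T^{2-\frac n2}\}\le C|s| .
\end{equation}
Here $C_1$ and $C$ are positive constants independent of $p$ and $s$, and the
last step uses $n>4$.

The origin is a critical point of $H$. Indeed, $\partial_pH(0,0)=0$ because $f$
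is maximal at $0$. Also $W=0$ when $p=0$, so \eqref{soliton} gives, for any
compactly supported $\theta$,
\[
\partial_sH(0,0)=2\int\ip{G_0F_{ij}}{\nabla_i\theta_j}\,dx
=-2\int\ip{\nabla_i(G_0F_{ij})}{\theta_j}\,dx=0 .
\]
Let $Q(v,b)=\frac{d^2}{ds^2}\big|_{s=0}H(sv,sb)$, for $v=(V,q)\in\R^{n+1}$ and
$b\in\R$, be the Hessian form of $H$ at the origin. By definition
$Q(v,1)=\cF''_{0,1}(q,V,\theta)$. Hence $Q(v,b)=b^2Q(v/b,1)<0$ for $b\ne0$,
while $Q(v,0)\le-2c|v|^2$ by \eqref{quadratic}. So $Q$ is negative definite.
By Taylor's formula there is $\delta\in(0,1)$ such that, for $|s|\le\delta$,
\[
H(p,s)\le f(0)-\delta s^2\qquad\text{if }|p|\le\delta .
\]
For the same $s$, \eqref{quadratic} and \eqref{uniform} give
\[
H(p,s)\le f(0)-c\delta^2+C|s|\qquad\text{if }|p|\ge\delta .
\]
Taking the supremum over $p$, we conclude that
$\lambda(A+s\theta)<f(0)=\lambda(A)$ whenever
$0<|s|<\min\{\delta,c\delta^2/C\}$.
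\end{proof}

\begin{remark}
In \cite[Section 5]{ChenZhang} the form $\theta$ in the definition of
F-stability is also allowed to lie in a weighted Sobolev space. For bounded
$|F|$ the conclusion of Theorem \ref{main} extends to such forms. The function
$\cF''_{0,1}(q,V,\theta)$ is a polynomial of degree two in $(q,V)$. Its
quadratic part is negative definite and independent of $\theta$. By
\eqref{curvature}, its other coefficients are continuous in $\theta$ for the
norm $\big(\int(|\theta|^2+|\nabla\theta|^2)G_0\,dx\big)^{1/2}$. Its maximum
over $(q,V)$ is therefore continuous in $\theta$, and smooth compactly
supported forms are dense for this norm.
\end{remark}

\end{document}
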